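# Destabilizing centres, normal bundles and the moduli space of stable bundles

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

Let $X$ be a compact Riemann surface of genus $g\ge 2$, and let $N$ be the moduli space of stable bundles on $X$ of rank $r\geq 2$ with a fixed determinant of degree prime to $r$. For $r=2$, Thaddeus [Th] counted the sections of the line bundles on $N$ by converting them into hypersurfaces with prescribed multiplicity along a curve. A central open question about these sections concerns their multiplicities along an arbitrary subvariety of $N$. If these are small enough on average, then $N$ is K-stable and has a Kähler–Einstein metric. This is known in rank 2, by Keller [Ke] for general $X$ and by Cheltsov–Ross [CR] for all $X$.

We do not settle that question in higher rank. What we prove is a sharp theorem about the subvarieties that can obstruct K-stability, valid for every Fano variety.

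Let $M$ be a Fano variety of dimension $n$ with klt singularities, and put $L=-K_M$. For a prime divisor $E$ over $M$, let $A(E)$ be its log discrepancy and $S(E)$ the expected order of vanishing of $L$ along $E$. The stability threshold is $\delta=\inf_E A(E)/S(E)$. The variety is K-stable exactly when $\delta>1$, and otherwise the infimum is attained [LXZ]. When $\delta\le1$, we call the centre on $M$ of any divisor attaining it a *destabilizing centre*. For a normal subvariety $Z$ of dimension $d>0$, put
$$\kappa(Z)=\frac{-K_Z\cdot L^{d-1}}{Z\cdot L^d}.$$

**(0.1)** *Every destabilizing centre $Z$ of dimension $d>0$ satisfies*
$$\kappa(Z)\ \ge\ (1-\delta)+\delta\,\frac{d+1}{n+1}\ \ge\ \frac{d+1}{n+1}.$$

Such a centre is known to be normal, and ordinary subadjunction accounts for the term $1-\delta$. The second term is the new one, and it survives when $\delta=1$. Three consequences deserve mention.

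1. If $M$ is smooth, then $TZ$ destabilizes $TM|_Z$ in the sense of slopes. A Kähler–Einstein Fano manifold has semistable tangent bundle, but the converse is false. A converse does hold once the tangent bundle is tested on invariant subvarieties (4.4).

2. The inequality bounds $\delta$ from below by $n+1$ times the slope of the normal bundle of $Z$. Equality holds for every linear subspace of projective space, and for examples with $\delta$ arbitrarily small (4.3).

3. If $N$ is not K-stable, then it contains a rationally connected subvariety, invariant under the $r$-torsion of the Jacobian, whose normal bundle has slope between $0$ and $1/(n+1)$. On the same scale $TN$ has slope $1/n$. See (5.1).

The sections are arranged as follows. In §1 we recall how a destabilizing centre gives a degeneration of $M$. In §2 we expand sections of multiples of $L$ along $Z$, and show that a basis of leading terms cannot be very singular. In §3 we prove a growth estimate for sections of semistable sheaves, which forces these leading terms to lie high in a Harder–Narasimhan filtration. In §4 we combine the two facts to prove (0.1). In §5 we return to $N$.

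Two ideas are borrowed. Refining a linear series by its leading terms along $E$ is the method of Abban–Zhuang [AZ]. Twisting a basis according to a Harder–Narasimhan filtration, and then applying positivity of a relative canonical class, is adapted from Codogni–Patakfalvi [CP].

We work over $\mathbb C$. Pullbacks and restrictions of a divisor keep the same name. We fix a very ample divisor $H=\ell L$, with $\ell$ sufficiently divisible, and write $\mathcal F(m)$ for $\mathcal F(mH)$. The slope of a torsion-free sheaf on a polarized $d$-fold is
$$\mu(\mathcal F)=\frac{c_1(\mathcal F)\cdot H^{d-1}}{\operatorname{rank}\mathcal F\cdot H^d},$$
so that $\mathcal O(1)$ has slope 1. Slopes *relative to $L$* are defined in the same way with $L$ in place of $H$.

## 1 Constructing destabilizing centres

Assume $\delta\le1$, fix a divisor $E$ with $A(E)=\delta S(E)$, and write $A=A(E)$. Let $Z$ be its centre. Put $R_m=H^0(M;mH)$ and $N_m=\dim R_m$, and let
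$$W_{m,j}=\{s\in R_m:\operatorname{ord}_Es\ge j\}\big/\{s\in R_m:\operatorname{ord}_Es> j\}.$$
Then $S(E)$ is the limit of
$$S_m=\frac1{m\ell N_m}\sum_j j\dim W_{m,j}.$$
We quote the following facts.

**(1.1)** (i) *The ring $\bigoplus W_{m,j}$ is finitely generated. Its $\operatorname{Proj}$ with respect to $m$ is a klt Fano variety $M_0$, with $\mathcal O(1)=-\ell K_{M_0}$ and $\delta(M_0)=\delta$.*

(ii) *There are $t<1$ and an effective $\Gamma\sim_{\mathbb Q}tL$ such that $(M,\Gamma)$ is log canonical and $E$ is its only log canonical place.*

(iii) *Let $M'$ be a klt Fano variety and $c<\delta(M')$. For all large $m$ and every basis $s_1,\dots,s_k$ of $H^0(M';-m\ell K_{M'})$, the pair $\big(M',\frac{c}{m\ell k}\sum\operatorname{div}s_i\big)$ is klt.*

Part (i) is from [BLZ], together with [BX, LWX] when $\delta=1$. It says that $E$ is a special divisor, and (ii) is Zhuang's characterization of such divisors; see [Xu, Ch. 4]. Part (iii) is from [BJ].

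**(1.2)** *The centre $Z$ is normal and rationally connected. There is a projective birational morphism $\rho:Y\to M$, with no exceptional divisor except possibly $E$, such that $-E$ is $\rho$-ample and $(Y,E)$ is plt. The induced map $f:E\to Z$ has connected fibres.*

*Proof.* By (1.1)(ii), $Z$ is the minimal log canonical centre of a pair with ample anti-log-canonical class. Hence it is normal and of Fano type [Ka, FG], and so rationally connected [Zha].

By [BCHM] we may extract $E$ and pass to the ample model $Y$ of $-E$ over $M$. The crepant pullback of $(M,\Gamma)$ to $Y$ is plt. Since $K_Y+E=\rho^*K_M+AE$ is $\mathbb Q$-Cartier, $(Y,E)$ is plt too. Every curve contracted by $\rho$ is negative on $E$, so lies in $E$. Thus the fibres of $f$ are fibres of $\rho$, which are connected. □

In particular $E$ is normal, and adjunction gives a klt pair $(E,\Delta)$ with

**(1.3)** $\qquad K_E+\Delta\sim_{\mathbb Q}-L+AE.$

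For the applications we also need the equivariant form of the theory [Zhu, LXZ].

**(1.4)** *Let a finite group $G$ act on a klt Fano variety which is not K-polystable. Then $\delta\le1$, and some $G$-invariant prime divisor over the variety computes $\delta$.*

## 2 Their normal cones

From now on $d=\dim Z>0$. Let $\mathfrak a_j\subset\mathcal O_M$ be the ideal of functions of order at least $j$ along $E$, and put
$$\mathcal V_j=\mathfrak a_j/\mathfrak a_{j+1}.$$
Then $\mathcal V_0=\mathcal O_Z$. Since $\bigoplus\mathcal V_j$ is a sheaf of domains, each $\mathcal V_j$ is a torsion-free sheaf on $Z$. Taking leading terms gives an inclusion
$$W_{m,j}\subset H^0(Z;\mathcal V_j(m)).$$

Fix $q$ such that $-qE$ is Cartier and $\rho$-very ample. Whenever $q$ divides $k$, multiplication gives a map

**(2.1)** $\qquad f^*\operatorname{Sym}^k(\mathcal V_j(m))\longrightarrow\mathcal O_E\big(k(mH-jE)\big).$

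For nonzero $s\in W_{m,j}$, let $D(s)$ be $1/k$ times the divisor of the image of $s^k$. It is effective, independent of $k$, and $\mathbb Q$-linearly equivalent to $mH-jE$.

**(2.2)** *Let $0<c<\delta$. For all large $m$, and for every union $s_1,\dots,s_{N_m}$ of bases of the spaces $W_{m,j}$, the pair $(E,\Delta+cD)$ is klt, where*
$$D=\frac1{m\ell N_m}\sum_iD(s_i).$$

*Proof.* The $s_i$ form a basis of $H^0(M_0;\mathcal O(m))$. By (1.1)(i) and (iii), the pair $(M_0,cD_0)$ is klt, where $D_0=\sum\operatorname{div}s_i/(m\ell N_m)$. We compare it locally with the pair on $E$.

Let $U\subset M$ be the nonvanishing set of an element of $R_1$ of order zero along $E$. The corresponding affine open subset of $M_0$ is the spectrum of $\bigoplus\mathcal V_j(U)$. For $u\in\mathfrak a_q(U)$, let $Y_u\subset\rho^{-1}(U)$ be the affine open set on which $u$ generates $\mathcal O(-qE)$. As $U$ and $u$ vary, these sets cover $E$.

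Put $\mathfrak a_j=\mathcal O_M$ for $j\le0$, and regard $u$ as an element of degree $q$ in $\bigoplus_{j\in\mathbb Z}\mathfrak a_j(U)$. Inverting it yields
$$\mathcal A=\bigoplus_{j\in\mathbb Z}H^0(Y_u;\mathcal O(-jE)).$$
If $\tau$ denotes the function 1 placed in degree $-1$, then $\operatorname{Spec}\mathcal A/(\tau)$ is open in $M_0$.

Now $Y'=\operatorname{Spec}\mathcal A/(u-1)$ is the cyclic cover of $Y_u$ determined by the trivialization $u$. It is étale in codimension one, and $E$ pulls back to the Cartier divisor $E'=\{\tau=0\}$. Hence $(Y',E')$ is plt, $E'$ is normal, and $K_{E'}$ is the pullback of $K_E+\Delta$.

Adjoining a $q$th root of the unit $u$ gives an étale map $Y'\times\mathbb C^\times\to\operatorname{Spec}\mathcal A$, and therefore an étale map $E'\times\mathbb C^\times\to M_0$. Under this map $\operatorname{div}s_i$ pulls back to the product of $\mathbb C^\times$ with the pullback of $D(s_i)$. So $(E',cD)$ is klt. It is a finite crepant cover of $(E\cap Y_u,\Delta+cD)$, which is therefore klt as well. □

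## 3 How sections grow with $m$

Let $T=\mathbb C[x_0,\dots,x_d]$. For a graded $T$-module $P$ and $0<t<1$, write
$$h_P(t)=\sum_m\dim P_m\,t^m,\qquad Q_P(t)=(1-t)^{d+1}h_P(t).$$

**(3.1)** *If $P$ is a graded submodule of $\bigoplus_iT(-e_i)$, and all $e_i\ge e$, then $t^{-e}Q_P(t)$ is nondecreasing.*

*Proof.* Passing to an initial submodule does not change the Hilbert function. So we may assume $P=\bigoplus J_i(-e_i)$ for monomial ideals $J_i$, and then $Q_P=\sum t^{e_i}Q_{J_i}$.

Let $u_0,\dots,u_d$ be independent and uniformly distributed in $(0,1)$, and put $a_k=\lfloor\log u_k/\log t\rfloor$. Then $Q_J(t)$ is the probability that $x_0^{a_0}\cdots x_d^{a_d}\in J$. Each $a_k$ is nondecreasing in $t$, and $J$ is an ideal, so $Q_J$ is nondecreasing. □

The same estimate holds, with no error term, when the degrees of generators are replaced by a slope.

**(3.2)** *Let $\mathcal F$ be a torsion-free sheaf on $\mathbb P^d$ with $\mu_{\max}(\mathcal F)\le-\nu$, and let $P\subset\bigoplus_{m\ge0}H^0(\mathcal F(m))$ be a graded submodule. Then $t^{-\nu}Q_P(t)$ is nondecreasing.*

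*Proof.* Let $w=\operatorname{rank}\mathcal F$. We first prove the statement with $\nu-w$ in place of $\nu$.

Choose a general line $C$, so that $\mathcal F$ is locally free near $C$. By the Grauert–Mülich theorem [HL, 3.1.2], consecutive degrees in the generic splitting type of a semistable sheaf differ by at most 1. Applying this to the Harder–Narasimhan quotients of $\mathcal F$ gives
$$\mathcal F|_C=\bigoplus\mathcal O(-e_i),\qquad e_i\ge\nu-w.$$
For $d=1$ this is immediate.

Take coordinates in which $C$ is $x_2=\dots=x_d=0$, and filter $P$ by order of vanishing along $C$. The filtration is separated because $\mathcal F$ is torsion-free. The associated graded module has the same Hilbert function as $P$, and it is a submodule of
$$\Big(\bigoplus_m H^0(C;\mathcal F(m))\Big)\otimes\mathbb C[x_2,\dots,x_d]=\bigoplus T(-e_i).$$
So $t^{w-\nu}Q_P(t)$ is nondecreasing by (3.1).

To remove the error, let $\varphi:\mathbb P^d\to\mathbb P^d$ raise the coordinates to the $k$th power. Finite pullback preserves semistability [HL, 3.2.2], so $\mu_{\max}(\varphi^*\mathcal F)\le-k\nu$. The rank is still $w$.

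The ring $T$ is free over its subring $\mathbb C[x_0^k,\dots,x_d^k]$. Extension of scalars therefore turns $P$ into a submodule $P'$ of $\bigoplus_{m\geq 0} H^0(\varphi^*\mathcal F(m))$ with
$$h_{P'}(t)=h_P(t^k)\Big(\frac{1-t^k}{1-t}\Big)^{d+1},\qquad\text{that is,}\qquad Q_{P'}(t)=Q_P(t^k).$$
By the first part, $t^{w-k\nu}Q_P(t^k)$ is nondecreasing. Equivalently, $t^{w/k-\nu}Q_P(t)$ is nondecreasing. Now let $k\to\infty$. □

Choose $x_0,\dots,x_d\in R_1$ with no common zero on $Z$. They define a finite map $\pi:Z\to\mathbb P^d$, and they make each $\bigoplus_mW_{m,j}$ a graded $T$-module.

**(3.3)** *Let $\mathcal G$ be a semistable torsion-free sheaf on $Z$, and let $P\subset\bigoplus_{m\ge0}H^0(\mathcal G(m))$ be a graded $T$-submodule. Then*
$$\sum_m\big(m+\mu(\mathcal G)\big)\dim P_m\,t^m\ \ge\ \frac{(d+1)\,t}{1-t}\,h_P(t),$$
*and every term on the left is nonnegative.*

*Proof.* Let $\mathcal F_1$ be the maximal destabilizing subsheaf of $\pi_*\mathcal G$. Modulo torsion, $\pi^*\mathcal F_1$ is semistable of the same slope, and it has a nonzero map to $\mathcal G$. So $\mu_{\max}(\pi_*\mathcal G)\le\mu(\mathcal G)$.

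By (3.2), the function $t^{\mu(\mathcal G)}(1-t)^{d+1}h_P(t)$ is nondecreasing. Differentiating gives the inequality. Finally, a semistable sheaf with a nonzero section has nonnegative slope. □

Let $0=\mathcal U_0\subset\mathcal U_1\subset\cdots$ be the Harder–Narasimhan filtration of $\mathcal V_j$. A nonzero $s\in W_{m,j}$ is a section of $\mathcal U_i(m)$ for a least $i$. Define its *level* to be
$$\lambda(s)=m+\mu(\mathcal U_i/\mathcal U_{i-1})=\mu_{\min}(\mathcal U_i(m)).$$
Choose bases of the $W_{m,j}$ adapted to these filtrations, and let $s_1,\dots,s_{N_m}$ be their union. Put
$$\sigma_m=\sum_i\lambda(s_i),\qquad \lambda_m=\frac{\sigma_m}{mN_m}.$$

**(3.4)** $\qquad\displaystyle\limsup_{m\to\infty}\lambda_m\ \ge\ \frac{d+1}{n+1}.$

*Proof.* The Harder–Narasimhan filtration cuts $\bigoplus_mW_{m,j}$ into subquotients. Each is a module of the kind considered in (3.3), with $\mathcal G=\mathcal U_i/\mathcal U_{i-1}$. Summing (3.3) over all $i$ and $j$ gives
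$$\sum_m\sigma_mt^m\ \ge\ \frac{(d+1)\,t}{1-t}\,h(t),\qquad\text{where }h(t)=\sum_m N_mt^m.$$
If $\lambda_m\le\theta$ for all large $m$, then the left side is at most $\theta\,th'(t)+O(1)$. The function $h$ has a pole of order $n+1$ at $t=1$, so $(1-t)h'(t)/h(t)\to n+1$. Hence $\theta(n+1)\ge d+1$. □

## 4 Their canonical degrees

We use the canonical bundle formula over a curve in the following form [Ka, Am]. It holds because the discriminant is effective and the moduli part has nonnegative degree.

**(4.1)** *Let $f:V\to B$ be a surjective map with connected fibres from a normal projective variety to a smooth curve. Let $\Xi$ be an effective $\mathbb Q$-divisor with $K_V+\Xi\sim_{\mathbb Q}f^*P$, and suppose $(V,\Xi)$ is klt over a nonempty open subset of $B$. Then $\deg P\ge\deg K_B$.*

Fix $k_0$ such that $k_0H-E$ is ample on $E$.

**(4.2)** *Let $0<c<\delta$ be rational. For all large $m$,*
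$$\kappa(Z)\ \ge\ 1-c+c\lambda_m-\ell k_0(A-cS_m).$$

The idea is that, over a curve in $Z$, a section of high level can be made to vanish to high order on one fibre without being changed on another.

*Proof.* Since $cS_m\to cA/\delta<A$, we may fix $m$ so large that $\varepsilon=A-cS_m$ is positive and (2.2) holds. Let $D$ be the divisor in (2.2) for the adapted basis of §3. Write $s_i\in W_{m,j_i}$. Let $\mathcal F_i\subset\mathcal V_{j_i}(m)$ be the smallest Harder–Narasimhan step containing $s_i$, so that $\mu_{\min}(\mathcal F_i)=\lambda(s_i)$.

Let $B\subset Z$ be the intersection of $d-1$ general members of $|aH|$, with $a$ large; when $d=1$, take $B=Z$. Since $Z$ is normal, $B$ is a smooth curve in the smooth locus of $Z$, and all the $\mathcal F_i$ are locally free near it. Let $\gamma$ be its genus and $h=H\cdot B$. By Flenner's restriction theorem [HL, 7.1.1], every quotient bundle of $\mathcal F_i|_B$ has degree at least $\lambda(s_i)h$ times its rank.

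Put $V=f^{-1}(B)$. By Bertini's theorem and (1.2), $V$ is normal and connected, and $(V,\Delta+cD)$ is klt. By (1.3),
$$K_V+\Delta\sim_{\mathbb Q}-L+(d-1)aH+AE.$$
Choose a general point $z\in B$ and another point $b\ne z$. The fibre $F=f^{-1}(z)$ is normal, it is not contained in the support of $D$, and $(F,\Delta+cD)$ is klt.

Let $k$ be divisible by $q$ and by the denominators of the $\lambda(s_i)$, and put $e_i=k\lambda(s_i)h-2\gamma$. Every quotient of
$$\operatorname{Sym}^k(\mathcal F_i|_B)(-e_ib)$$
has degree at least $2\gamma$ times its rank, so this bundle is globally generated. Choose a section whose value at $z$ is $s_i(z)^k$. Let $D_i'$ be $1/k$ times the divisor on $V$ of its image under (2.1). Then $D_i'$ is effective, and
$$D_i'|_F=D(s_i)|_F,\qquad D_i'\sim_{\mathbb Q}mH-j_iE-\Big(\lambda(s_i)h-\frac{2\gamma}k\Big)f^*b.$$
Hence $D'=\sum D'_i/(m\ell N_m)$ agrees with $D$ on $F$, and
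$$D'\sim_{\mathbb Q}L-S_mE-\Big(\frac{\lambda_mh}{\ell}-\frac{2\gamma}{km\ell}\Big)f^*b.$$
By inversion of adjunction, $(V,\Delta+cD')$ is klt near $F$. As $f$ is proper, it is klt over a neighbourhood of $z$. This remains true for
$$\Xi=\Delta+cD'+\varepsilon D'',$$
where $D''\sim_{\mathbb Q}k_0H-E$ is a general effective divisor with small coefficients.

The coefficient of $E$ in the class of $K_V+\Xi$ is $A-cS_m-\varepsilon=0$. So this class is pulled back from $B$, and (4.1) gives
$$\Big(-\frac{1-c}{\ell}+(d-1)a+\varepsilon k_0-\frac{c\lambda_m}{\ell}\Big)h+\frac{2c\gamma}{km\ell}\ \ge\ \deg K_B=\Big(-\frac{\kappa(Z)}{\ell}+(d-1)a\Big)h.$$
Let $k\to\infty$, keeping $m$ and $B$ fixed, and multiply by $\ell/h$. □

*Proof of* (0.1). Let $m\to\infty$ in (4.2) along a sequence supplied by (3.4). This gives
$$\kappa(Z)\ \ge\ 1-c+c\,\frac{d+1}{n+1}-\ell k_0A\Big(1-\frac c\delta\Big).$$
Now let $c\to\delta$. □

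**(4.3)** *Remark.* The first inequality in (0.1) is sharp. For $M=\mathbb P^n$ we have $\delta=1$, every linear subspace is a destabilizing centre, and $\kappa(\mathbb P^d)=(d+1)/(n+1)$.

More generally, let $M$ be the weighted projective space with $n-d\ge2$ weights equal to 1 and $d+1$ weights equal to $a$. Let $w=n-d+a(d+1)$ be the sum of the weights. The toric formula of [BJ] gives $\delta=(n+1)/w$. It is computed by the blow-up of the locus $Z=\mathbb P^d$ where the coordinates of weight 1 vanish. Here
$$\kappa(Z)=\frac{a(d+1)}w=1-\delta\,\frac{n-d}{n+1},$$
which is again equality.

Now suppose $M$ is smooth. Relative to $L$, the sheaves $TM|_Z$, $TZ$ and the normal sheaf $\mathcal N_Z$ have slopes $1/n$, $\kappa(Z)/d$ and $(1-\kappa(Z))/(n-d)$. So (0.1) says that
$$\mu_L(\mathcal N_Z)\le\frac{\delta}{n+1},$$
and in particular that $\mu_L(TZ)>\mu_L(TM|_Z)$.

**(4.4)** *Let a finite group $G$ act on a Fano manifold $M$ with no fixed point. Suppose that $\mu_L(TZ)\le\mu_L(TM|_Z)$ for every $G$-invariant, normal, rationally connected subvariety $Z$ with $0<\dim Z<n$. Then $M$ has a Kähler–Einstein metric.*

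*Proof.* If not, then $M$ is not K-polystable, by the Yau–Tian–Donaldson theorem (see [LXZ]). By (1.4) and (1.2) it has an invariant destabilizing centre which is normal and rationally connected. This centre is not a point, so it contradicts (0.1). □

**(4.5)** *Let $M\ne\mathbb P^n$ be a Fano manifold of Picard number one. No destabilizing centre of positive dimension is a complete intersection of hypersurfaces in $M$.*

*Proof.* The index of $M$ is at most $n$, by the Kobayashi–Ochiai theorem. So each hypersurface is numerically $tL$ with $t\ge1/n$, and a complete intersection has $\mu_L(\mathcal N_Z)\ge1/n$. □

**(4.6)** *Let $\mathbb C^\times$ act nontrivially on a Kähler–Einstein Fano manifold. If its source or sink $Z$ has dimension $d>0$, then $\kappa(Z)\ge(d+1)/(n+1)$.*

*Proof.* The action determines a weighted blow-up of $Z$. Its exceptional divisor has $A=S$, because the Futaki invariant vanishes. Since $\delta\ge1$, this divisor computes $\delta=1$. □

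## 5 Centres in the moduli space of bundles

We return to $N$. It is a Fano manifold of dimension $n=(r^2-1)(g-1)$ with finite automorphism group [NR]. The group $G$ of $r$-torsion line bundles on $X$ acts on it by tensor product. The use of this group to test K-stability follows [CR].

**(5.1)** *If $N$ is not K-stable, then it contains a $G$-invariant, normal, rationally connected subvariety $Z\ne N$ such that*

(i) *$\dim Z\ge v(p-1)(2g-2)$ whenever the prime power $p^v$ divides $r$;*

(ii) *$0\le\mu_L(\mathcal N_Z)\le\delta(N)/(n+1)\le1/(n+1)$.*

Since the automorphism group is finite, such an $N$ is not K-polystable. Let $Z$ be the invariant centre provided by (1.4), and let $\tilde Z$ be an equivariant resolution of it. The following argument for (i) is that of Kollár–Zhuang [KZ].

*Proof of* (i). We may take $v$ maximal. If a stable bundle is fixed by $\alpha\in G$, then $\alpha$ is a Jordan–Hölder factor of its endomorphism bundle. A stabilizer therefore has order at most $r^2$. More precisely, its order divides $r^2$: tensor product by the stabilizer permutes those Jordan–Hölder factors freely, preserving their ranks and multiplicities. Since $|G|=r^{2g}$, every orbit in $\tilde Z$ has size divisible by $p^{v(2g-2)}$.

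Because $G$ is abelian, an equivariant line bundle has, on any subvariety, a rational section which is semi-invariant under the stabilizer of that subvariety. Hence its first Chern class carries invariant cycles to classes of invariant cycles. By the splitting principle, every Chern number of $\tilde Z$ is then the degree of an invariant zero-cycle, and so is divisible by $p^{v(2g-2)}$.

On the other hand, $\chi(\mathcal O_{\tilde Z})=1$, and the denominator of the Todd polynomial of degree $d$ contains $p$ to the power $\lfloor d/(p-1)\rfloor$. The bound follows. □

For (ii) we need a lemma. Let $\mathbf E\to N\times X$ be a universal bundle.

**(5.2)** *For general $x\in X$, the restriction $\mathbf E_x|_Z$ is semistable.*

*Proof.* If not, the maximal destabilizing subsheaf over the generic point of $X$ extends to a saturated subsheaf $\mathcal F\subset\mathbf E$ on $\tilde Z\times X$, of some rank $0<k<r$.

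For $\alpha\in G$ we have $(\alpha\times1)^*\mathbf E\cong\mathbf E\otimes\alpha$, up to a line bundle pulled back from $N$. The destabilizing subsheaf is unique, so the same relation holds for $\mathcal F$.

As $\tilde Z$ is rationally connected, $\operatorname{Pic}(\tilde Z\times X)=\operatorname{Pic}\tilde Z\times\operatorname{Pic}X$. Pulling back by $\alpha\times1$ does not change the second component of $\det\mathcal F$, whereas tensoring by $\alpha$ multiplies it by $\alpha^k$. So $\alpha^k$ is trivial for all $\alpha\in G$. Thus $r$ divides $k$, a contradiction. □

*Proof of* (ii). By (i), $Z$ is not a point, so the upper bound is (0.1).

For the lower bound, recall that the cotangent space of $N$ at a stable bundle $\mathcal E$ is $H^0(X;K_X\otimes\operatorname{End}_0\mathcal E)$. No nonzero element of this space vanishes at $2g-1$ points, since $\operatorname{End}_0\mathcal E$ is semistable of degree zero. Evaluation at general points $x_1,\dots,x_{2g-1}$ therefore gives an injection
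$$T^*N|_Z\longrightarrow\bigoplus_i\operatorname{End}_0\mathbf E_{x_i}|_Z.$$
By (5.2) the target is semistable of degree zero. Over the smooth locus of $Z$, the conormal bundle is a subbundle of $T^*N|_Z$. Hence it has degree at most zero. □

To prove that $N$ is K-stable for every curve and every rank, it would now suffice to exclude the subvarieties described in (5.1). We have not been able to do this.
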